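\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{The Exact Gap to the Cut-Set Bound for the Very Noisy Binary Symmetric Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the primitive relay channel in which the relay and the destination observe the source through independent binary symmetric channels with crossover probability $p$, and the relay has a noiseless link of rate $R_0$ to the destination. Wu, \"Ozg\"ur and Xie improved on the cut-set bound for this channel and drew attention to the limit $p\to1/2$. We prove an upper bound that is optimal in this limit at every link rate. For fixed $0<R_0\le\ln2$, the capacity lies below the cut-set bound by
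$$\tfrac34\,\big(N(R_0)-1+o(1)\big)(1-2p)^4$$
nats. Here $N$ is the piecewise linear function that takes the value $k$ when $kR_0$ is the entropy of the binomial distribution with parameters $k$ and $1/2$. For $R_0<\ln 2$ this gap is at least $3/2$ times the one given by the strengthened cut-set bound of El Gamal, Gohari and Nair, and the ratio is unbounded at both ends of the range. The converse shows that a good relay message must nearly determine a linear image of the relay's observation. It then applies a new sharp lower bound on the entropy of linear images of random signs.
\end{abstract}

\section{Introduction}

The primitive relay channel is among the simplest networks whose capacity is unknown. A source $X$ is heard by a relay $Z$ and a destination $Y$, and the relay has a noiseless link of rate $R_0$ to the destination. The problem is open even in the symmetric setting of Cover \cite{Cover}, where $Y$ and $Z$ are two independent outputs of the same channel.

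The classical converse is the cut-set bound \cite{CEG}. Following Zhang \cite{Zhang} and Xue \cite{Xue}, Wu, \"Ozg\"ur and Xie \cite{WOX} used the blowing-up lemma to obtain two tighter bounds. Their main example was the binary symmetric channel as the crossover probability $p$ tends to $1/2$. In this limit the capacity vanishes, yet they showed that a link of at least $0.1803$ bits is needed to attain the broadcast bound. They conjectured that a full bit is needed.

Barnes, Wu and \"Ozg\"ur \cite{BWO} proved this conjecture, and Liu \cite{Liu} found the critical link rate of every symmetric primitive relay channel. Liu and \"Ozg\"ur \cite{LO} sharpened the first bound of \cite{WOX} by reverse hypercontractivity. El Gamal, Gohari and Nair \cite{EGN} then gave a single-letter bound that, in the binary symmetric case, improves on \cite{WOX} and \cite{BWO}. These results show that the capacity is below the broadcast bound when the link is subcritical, but they do not determine by how much.

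In this paper we find the exact asymptotic size of this gap as $p\to1/2$, for every fixed link rate. The optimal strategy repeats each input bit $k$ times under a sign pattern that both receivers decode, and the relay forwards the signed sum of its $k$ observations. Most of the paper is devoted to the converse, which has two parts. The first reduces an arbitrary code to a problem about linear images of random signs. It uses stochastic localization and a coupling through a shared Brownian motion, both of which go back to Eldan \cite{Eldan}. The second part solves the linear problem. Its one-dimensional case is the entropy form of Erd\H{o}s's Littlewood--Offord theorem \cite{Erdos}, \cite{MWW}. In higher dimensions the closest result we know is the sharp bound of Ferber, Jain and Zhao \cite{FJZ} on the largest atom. We need a sharp bound on the Shannon entropy, and it must survive a small amount of noise uniformly in the dimension.

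\subsection{Organization of the Paper}
Sections \ref{S:model} and \ref{S:existing} describe the model and the earlier bounds. Section \ref{S:new} states the results, which are proved in Sections \ref{S:converse}--\ref{S:signs}. Section \ref{S:conclusion} concludes, and the appendices contain the one-dimensional estimates.

\section{Channel Model}\label{S:model}

The alphabets of $X$, $Y$ and $Z$ are $\{-1,1\}$. Given $X$, the outputs $Y$ and $Z$ are independent, and each differs from $X$ with probability $p<1/2$. The channel is memoryless. We put
$$\theta:=1-2p .$$

A code of length $n$ and rate $R$ maps a uniform message with $\lfloor e^{nR}\rfloor$ values to a codeword $\bX\in\{-1,1\}^n$. The relay observes $\bZ$ and sends $V=f_n(\bZ)$, which takes at most $e^{nR_0}$ values. The destination estimates the message from $(\bY,V)$. The capacity $C(R_0)$ is the supremum of the rates at which the average error probability can be made to vanish.

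All information is measured in nats. We write $H(u)$ for the binary entropy function, and
$$\psi(x):=\ln2-H\Big(\frac{1+x}2\Big)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)} .$$
The channels $X$-$Y$ and $X$-$YZ$ have capacities
$$C_{XY}=\psi(\theta),\qquad C_{XYZ}=2\psi(\theta)-\psi(\theta^2).$$
Since $C(R_0)=C_{XYZ}$ for $R_0\ge\ln2$, we assume $0<R_0\le\ln2$. The Euclidean norm of a vector is $|\cdot|$, and the Frobenius norm of a matrix is $\|\cdot\|$.

\section{Existing Upper Bounds for the Binary Symmetric Case}\label{S:existing}

The cut-set bound is $C(R_0)\le\min\{C_{XYZ},C_{XY}+R_0\}$. For fixed $R_0$ and small $\theta$ it equals $C_{XYZ}$. The second bound of \cite{WOX} refines it as follows.

\begin{proposition}[Wu, \"Ozg\"ur and Xie \cite{WOX}]
There is an $a\in[0,R_0]$ such that
$$C(R_0)\le\min\Big\{C_{XYZ},\ C_{XY}+R_0-a,\ C_{XY}+\sqrt{a/2}\,\ln\frac{1-p}p\Big\}.$$
\end{proposition}

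Their first bound has $C_{XY}+H(\sqrt{a/2})-a$ as its third term. Taking $a$ small and fixed shows that both bounds still equal $C_{XYZ}$ when $R_0$ is fixed and $\theta$ is small. The next bound does give a gap in this regime.

\begin{proposition}[{El Gamal, Gohari and Nair \cite[Prop.~1]{EGN}}]\label{P:EGN}
$$C(R_0)\le\max\big\{I(X;Y,Z)-I(U;Y|Z)-I(X;Z|U,Y)\big\},$$
where the maximum is over all $p(x)p(y,z|x)p(u|x,z)$ with $I(U;Z)-I(U;Y)\le R_0$.
\end{proposition}

To see how large this gap can be, define $\gamma\in(0,1]$ by $\psi(\gamma)=R_0$. Let $X-U-Z$ be a Markov chain of uniform signs with successive correlations $\theta/\gamma$ and $\gamma$. This choice is feasible, with $I(X;Z|U,Y)=0$ and $I(U;Y|Z)=\psi(\theta^2/\gamma)-\psi(\theta^2)$. Hence the bound in Proposition \ref{P:EGN} is at least
\begin{equation}\label{E:EGN}
C_{XYZ}-\tfrac12(\gamma^{-2}-1)\theta^4-O(\theta^8).
\end{equation}

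\section{A New Upper Bound and Its Optimality}\label{S:new}

Let $b_k$ be the entropy of the binomial distribution with parameters $k$ and $1/2$. The ratios $b_k/k$ decrease from $\ln2$ to $0$ (see Appendix \ref{A:F}). In bits, the first few are $1$, $0.75$, $0.604$ and $0.508$. Put
$$\lambda_k:=\frac{b_k}k-\frac{b_{k+1}}{k+1},\qquad \mu_k:=\frac{b_k}k+k\lambda_k,$$
and define
\begin{equation}\label{E:N}
N(R_0):=\frac{\mu_k-R_0}{\lambda_k}\qquad\text{for }\ \frac{b_{k+1}}{k+1}\le R_0\le\frac{b_k}k .
\end{equation}
Thus $N$ interpolates linearly between the values $N(b_k/k)=k$.

\begin{theorem}\label{T:converse}
For every fixed $R_0\in(0,\ln2]$, as $\theta\to0$,
$$C(R_0)\le C_{XYZ}-\tfrac34\big(N(R_0)-1\big)\theta^4+o(\theta^4).$$
\end{theorem}

\begin{theorem}\label{T:achieve}
The bound in Theorem \ref{T:converse} is achievable. Consequently,
$$C(R_0)=\theta^2+\Big(\frac5{12}-\frac34N(R_0)\Big)\theta^4+o(\theta^4).$$
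\end{theorem}

\subsection{Improving on the Existing Bounds}
Since $b_k\ge\ln2$ and $1/R_0$ is convex, we have $N(R_0)\ge(\ln2)/R_0$. Also $(\ln2)/R_0\ge\gamma^{-2}$, because $\psi(\gamma)\le\gamma^2\ln2$. The gap in Theorem \ref{T:converse} is therefore at least $3/2$ times the gap in \eqref{E:EGN}, for every $R_0<\ln2$.

For a link of $3/4$ bit, the two coefficients of $\theta^4$ are $0.75$ and about $0.095$. As $R_0\to0$ they are asymptotic to $3\ln(1/R_0)/(8R_0)$ and $1/(4R_0)$. As $\delta=\ln2-R_0\to0$ they are of order $\delta$ and $\delta/\ln(1/\delta)$.

\subsection{Via the Entropy of Linear Images}
Informally, let $K$ be the posterior covariance matrix of the codeword. Its diagonal is close to $1$. Correlations between the input symbols cost a rate of $\frac34(\frac1n\tr K^2-1)\theta^4$. In return, the relay needs to convey only $K\bZ$ instead of $\bZ$. The following theorem determines the best trade-off.

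\begin{theorem}\label{T:signs}
For every $k\ge1$ and $\delta>0$ there is a $\sigma>0$ with the following property. Let $n\ge1$, let $\xi$ be uniform on $\{-1,1\}^n$, and let $G$ be an independent standard Gaussian vector. Then every positive semidefinite $n\times n$ matrix $K$ with diagonal entries at most $1$ satisfies
$$I(\xi;K^{1/2}\xi+\sigma G)\ge\mu_k(2\tr K-n)-\lambda_k\|K\|^2-\delta n .$$
\end{theorem}

The bound is sharp when $K$ is block diagonal with all-one blocks of size $k$ or $k+1$. It is essential for us that $\sigma$ does not depend on $n$.

\section{Proof of Theorem \ref{T:converse}}\label{S:converse}

We use Theorems \ref{T:achieve} (its achievability statement only) and \ref{T:signs}, which are proved independently below. Fix $R_0$, the corresponding $k$ in \eqref{E:N}, and $N=N(R_0)$. By Fano's inequality and achievability, for each $\theta$ there is a code with $H(\bX)\le nC_{XYZ}=O(n\theta^2)$ whose loss satisfies
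$$L:=C_{XYZ}-\tfrac1nI(\bX;\bY,V)\le C_{XYZ}-C(R_0)+\theta^5=O(\theta^4).$$
It suffices to show that $L\ge\frac34(N-1)\theta^4-o(\theta^4)$. All estimates in this section are uniform in $n$.

\subsection{A Gaussian Interpolation}
For $h\in\mathbb R^n$, let $P_h(x)\propto\Pr(\bX=x)e^{\langle h,x\rangle}$. Write $m(h)$ and $K(h)$ for the mean and covariance of $P_h$. They are the gradient and Hessian of a convex function of $h$.

Let $\mathbf B_t$ be an independent standard Brownian motion, and put
$$\bY_t=t\bX+\mathbf B_t,\qquad h_t=\vartheta\bZ+\bY_t,\qquad\tanh\vartheta=\theta .$$
The posterior of $\bX$ given $(\bZ,\bY_t)$ is $P_{h_t}$. Write $m_t=m(h_t)$ and $K_t=K(h_t)$, so that $\tr K_t=n-|m_t|^2$. The standard filtering equations and the I-MMSE formula \cite{GSV} read
\begin{equation}\label{E:filter}
dh_t=m_t\,dt+dW_t,\qquad dm_t=K_t\,dW_t,\qquad \frac d{dt}I(\bX;\bY_t|\bZ)=\frac12E\tr K_t ,
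\end{equation}
where the innovation process $W$ is a standard Brownian motion.

We need four lemmas, which are proved at the end of this section.

\begin{lemma}\label{L:loss}
We have $I(\bX;\bZ|V)=O(n\theta^4)$. Moreover, with $T=\theta^2+\frac23\theta^4$,
\begin{equation}\label{E:loss}
L\ge\frac1{2n}\int_0^TE|m_t|^2\,dt-\frac34\theta^4-O(\theta^6).
\end{equation}
\end{lemma}

Fix $\rho\in(0,1)$, on which constants may now depend. Let $\EE$ denote expectation combined with the average over $t\in[0,\rho\theta^2]$. By \eqref{E:filter}, $E|m_t|^2$ is nondecreasing with derivative $E\|K_t\|^2$. Since $L=O(\theta^4)$, \eqref{E:loss} gives
\begin{equation}\label{E:apriori}
E|m_t|^2=O(n\theta^2)\quad(t\le\rho\theta^2),\qquad \EE\|K_t\|^2=O(n).
\end{equation}
Define $\bar K_t=\bar K_t(\bX):=E[K_t|\bX]$. Its diagonal entries are at most $1$.

\begin{lemma}\label{L:bessel}
$E|m_t|^2\ge(\theta^2+t)E\|\bar K_t\|^2-O(\theta^3)E\|K_t\|^2$.
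\end{lemma}

The next lemma says that the uncertainty left by the relay message lies near the kernel of the posterior covariance.

\begin{lemma}\label{L:flat}
For each $t\in[0,\rho\theta^2]$ there are a vector $\bZ'$ with the law of $\bZ$, a $\sigma$-field $\cG_t$, and a $\cG_t$-measurable vector $\hat h_t$ with the law of $h_t$, such that
$$H(\bZ'|\cG_t)\ge n(\ln2-R_0-o(1)),\qquad \EE\tr\big(K(\hat h_t)\Sigma_t\big)=o(n).$$
Here $\Sigma_t=\mathrm{Cov}(\bZ'|\cG_t)$, and the $o(1)$ is uniform in $t$.
\end{lemma}

The last lemma says that this kernel depends essentially on the codeword alone.

\begin{lemma}\label{L:kernel}
For $0<\epsilon\le0.01$, let $\Pi(h)$ be the projection onto the eigenvectors of $K(h)$ with eigenvalue at most $\epsilon$. Then, uniformly in $\epsilon$,
$$\EE\tr\big(\bar K_t\Pi(h_t)\big)=O\Big(n\big/\sqrt{\ln(1/\epsilon)}\Big).$$
\end{lemma}

\subsection{Proof of the Upper Bound}
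Fix $\delta>0$ and take $\sigma$ from Theorem \ref{T:signs}. In the setting of Lemma \ref{L:flat}, draw $\hat\bX$ from $P_{\hat h_t}$ using fresh randomness. Then $(\hat\bX,\hat h_t)$ has the law of $(\bX,h_t)$, and $\hat\bX$ is independent of $\bZ'$ given $\cG_t$. Put $A=\bar K_t(\hat\bX)^{1/2}$ and $\mathbf O=A\bZ'+\sigma G$. We have
\begin{equation}\label{E:split}
H(\bZ'|\cG_t)\le I(\bZ';\mathbf O|\cG_t,\hat\bX)+H(\bZ'|\mathbf O,\hat\bX).
\end{equation}

The first term is at most $\frac12E\ln\det(I+A\Sigma_tA/\sigma^2)$. As $\frac12\ln(1+x^2)\le x$ for $x\ge0$, this is at most $E\|A\Sigma_t^{1/2}\|_*/\sigma$, where $\|\cdot\|_*$ is the sum of the singular values. With $\Pi=\Pi(\hat h_t)$,
\begin{align*}
\|A\Sigma_t^{1/2}\|_*&\le\|A\Pi\|\,\|\Sigma_t^{1/2}\|+\|A\|\,\|(I-\Pi)\Sigma_t^{1/2}\|\\
&\le\sqrt{n\tr(A^2\Pi)}+\sqrt{n\tr(K(\hat h_t)\Sigma_t)/\epsilon}.
\end{align*}
Choose $\epsilon$ small and then $\theta$ small. By Lemmas \ref{L:flat} and \ref{L:kernel}, the first term of \eqref{E:split} then has average at most $\delta n$ over $t$.

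For the second term, note that $n\ln2-H(\bZ'|\hat\bX)\le n\psi(\theta)+H(\bX)=O(n\theta^2)$. Marton's inequality \cite{Marton} states that a law at relative entropy $d$ from a product law on $n$ coordinates can be coupled to it with expected Hamming distance at most $\sqrt{nd/2}$. We may therefore couple $\bZ'$ to a uniform $\xi$, independent of $\hat\bX$, at expected distance $O(n\theta)$. Then $H(\bZ'-\xi)=o(n)$. Theorem \ref{T:signs} and \eqref{E:apriori} give
\begin{align*}
H(\bZ'|\mathbf O,\hat\bX)&\le H(\bZ'-\xi)+H(\xi|A\xi+\sigma G,\hat\bX)\\
&\le n\ln2-n\mu_k+\lambda_kE\|\bar K_t\|^2+\delta n+o(n).
\end{align*}

Combine these bounds with the lower bound on $H(\bZ'|\cG_t)$. Since $\delta$ is arbitrary, we get $E\|\bar K_t\|^2\ge n(N-\zeta(t))$, where $\zeta(t)\ge0$ has average $o(1)$. Lemmas \ref{L:loss} and \ref{L:bessel} and \eqref{E:apriori} now yield
$$L\ge\frac N2\int_0^{\rho\theta^2}(\theta^2+t)\,dt-\frac34\theta^4-o(\theta^4).$$
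Letting $\rho\to1$ proves the theorem.

\subsection{Proof of Lemma \ref{L:loss}}
We have $I(\bX;\bZ)\le nC_{XY}$ and $I(\bX;V)\ge I(\bX;\bY,V)-nC_{XY}$. Hence $I(\bX;\bZ|V)\le n(\psi(\theta^2)+L)$, which is the first claim.

Next consider a single sign with mean $u$. The binary symmetric channel conveys
$$\tfrac12\theta^2(1-u^2)+\tfrac1{12}\theta^4(1-u^4)+O(\theta^6)$$
nats about it. By \eqref{E:filter} in dimension one, the Gaussian observation up to time $T$ conveys
$$\tfrac12T(1-u^2)-\tfrac14T^2(1-u^2)^2+O(T^3).$$
The second quantity minus the first is $\frac16\theta^4u^2(1-u^2)+O(\theta^6)$, uniformly in $u$. Replace the coordinates of $\bY$ by those of $\bY_T$ one at a time, conditioning each time on all the other observations. This gives
$$I(\bX;\bY|\bZ)\le I(\bX;\bY_T|\bZ)+O(n\theta^6)=\frac12\int_0^T\big(n-E|m_t|^2\big)dt+O(n\theta^6).$$
Now \eqref{E:loss} follows from $I(\bX;\bY,V)\le nC_{XY}+I(\bX;\bY|\bZ)$ and $C_{XYZ}-C_{XY}-T/2=-\frac34\theta^4+O(\theta^6)$.

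\subsection{Proof of Lemma \ref{L:bessel}}
Given $\bX$, the $2n$ variables $B_{t,i}/\sqrt t$ and $(Z_i-\theta X_i)/\sqrt{1-\theta^2}$ are orthonormal. Let $\mathbf e_i$ be the $i$th coordinate vector. By Gaussian integration by parts, the coefficient of $m_t$ along $B_{t,i}/\sqrt t$ is $\sqrt t\,\bar K_t\mathbf e_i$.

The identity
$$m(h+s\mathbf e_i)-m(h)=\frac{\tanh s}{1+m(h)_i\tanh s}\,K(h)\mathbf e_i$$
shows that the values of $m_t$ at $Z_i=1$ and at $Z_i=-1$ differ by $2\theta(1+O(\theta))K_t\mathbf e_i$. The coefficient along the normalized $Z_i$ is thus $\theta E[(1+O(\theta))K_t\mathbf e_i|\bX]$. Bessel's inequality gives the lemma.

\subsection{Proof of Lemma \ref{L:flat}}
Divide $[0,\rho\theta^2]$ into intervals of a common length $s\in[\theta^{5/2},2\theta^{5/2}]$. Consider one of them, $[t_0,t_0+s]$, and put $h=h_{t_0}$.

Draw $\ell=\lceil\theta^{-3}\rceil$ independent samples from $P_h$, and let $S$ consist of $V$, $\bY_{t_0}$ and these samples. The samples are conditionally independent given $(\bZ,\bY_{t_0})$, and each has the same joint law with this pair as $\bX$. Therefore
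\begin{align*}
I(\bZ;S)&\le I(\bZ;\bY_{t_0})+H(V)+\ell\,I(\bX;\bZ|V,\bY_{t_0})\\
&\le H(\bX)+nR_0+\ell\,I(\bX;\bZ|V)\le n(R_0+O(\theta)).
\end{align*}
Let $\bZ'$ be a conditionally independent copy of $\bZ$ given $S$, and put $h'=\vartheta\bZ'+\bY_{t_0}$. The average of the samples estimates both $m(h)$ and $m(h')$ with mean square error at most $n/\ell$. Hence
\begin{equation}\label{E:means}
E|m(h)-m(h')|^2\le4n\theta^3 .
\end{equation}

Put $\alpha=\theta^{-7/6}$. Let $\cG_t$ be generated by $S$, $\bZ$ and the path $\alpha v\bZ'+\mathbf B'_v$, $0\le v\le t-t_0$, where $\mathbf B'$ is a fresh Brownian motion. The path carries at most $\alpha^2sn/2\le n\theta^{1/6}$ nats about $\bZ'$. Since $H(\bZ)\ge n(\ln2-\psi(\theta))$, the entropy bound in the lemma follows.

Let $W'$ be the innovation process of this path, so that $dE[\bZ'|\cG_t]=\alpha\Sigma_t\,dW'_t$. Use the same $W'$ to define
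$$d\hat h_t=m(\hat h_t)\,dt+dW'_t,\qquad\hat h_{t_0}=h .$$
As $m$ is Lipschitz, this equation has a unique strong solution. By \eqref{E:filter}, $\hat h_t$ has the law of $h_t$, and $dm(\hat h_t)=K(\hat h_t)\,dW'_t$.

Set $g=\hat h_{t_0+s}-h$ and $u=m(h+g)-m(h)$. The It\^o isometry gives
$$E\langle u,\bZ'-\bZ\rangle=\alpha\int_{t_0}^{t_0+s}E\tr\big(K(\hat h_t)\Sigma_t\big)dt .$$
It also gives $E\langle u,g\rangle\le3sn$, because $\tr K\le n$ and $|m|\le\sqrt n$. Convexity implies $\langle m(h+g)-m(h'),h+g-h'\rangle\ge0$, and so
$$\vartheta\langle u,\bZ'-\bZ\rangle\le\langle u,g\rangle+|m(h)-m(h')|\,|h+g-h'| .$$
Here $E|h+g-h'|^2=O(n\theta^2)$, so by \eqref{E:means} the right side has expectation $O(ns)$. The average of $E\tr(K(\hat h_t)\Sigma_t)$ over the interval is therefore $O(n/(\alpha\theta))=O(n\theta^{1/6})$.

\subsection{Proof of Lemma \ref{L:kernel}}
Put $M(h)=I+K(h)/\epsilon$ and $\Gamma_i(h)=\|M^{-1/2}(\partial_iM)M^{-1/2}\|$. Since $K_t+m_tm_t^{\mathsf T}$ is a martingale, $dK_t=\sum_i\partial_iK\,dW_i-K_t^2\,dt$. By It\^o's formula,
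$$\frac d{dt}E\ln\det M(h_t)\le-\frac12\sum_iE\,\Gamma_i(h_t)^2 .$$
As $0\le\ln\det M\le n\ln(1+1/\epsilon)$, we obtain
\begin{equation}\label{E:Gamma}
\theta^2\sum_i\EE\,\Gamma_i(h_t)^2=O(n\ln(1/\epsilon)).
\end{equation}
In an eigenbasis of $M$, the entries of $\partial_i\ln M$ are those of $\partial_iM$ multiplied by $(\ln a-\ln b)/(a-b)\le(ab)^{-1/2}$, where $a,b$ are the corresponding eigenvalues. Hence $\|\partial_i\ln M\|\le\Gamma_i$.

We also need to control a flip of $Z_i$. Conditioning on $X_i$, with $\pi=P_h(X_i=1)$, gives
\begin{align*}
K&=\pi K_++(1-\pi)K_-+\pi(1-\pi)uu^{\mathsf T},\\
\partial_iK&=2\pi(1-\pi)\big[K_+-K_-+(1-2\pi)uu^{\mathsf T}\big].
\end{align*}
The conditional covariances $K_\pm$ and the difference $u$ of the conditional means do not depend on $h_i$. If $h_i$ moves by at most $1$, then $\pi$, $1-\pi$ and $M$ (in the semidefinite order) change by bounded factors. The new $\partial_iK$ is a combination, with bounded coefficients, of the old one and the rank-one matrix $\pi(1-\pi)uu^{\mathsf T}\preceq K$. Thus the new $\Gamma_i$ is $O(\Gamma_i+1)$, and flipping $Z_i$ changes $\ln M(h_t)$ by $O(\theta)(\Gamma_i(h_t)+1)$.

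Let $\tilde h_t$ be a conditionally independent copy of $h_t$ given $\bX$. Apply the Efron--Stein and Gaussian Poincar\'e inequalities given $\bX$. With \eqref{E:Gamma}, they yield
$$\EE\|\ln M(h_t)-\ln M(\tilde h_t)\|^2=O(n\ln(1/\epsilon)).$$
Let $\tilde\Pi$ project onto the eigenvectors of $K(\tilde h_t)$ with eigenvalue above $\sqrt\epsilon$. Expanding in the two eigenbases gives
$$\|\ln M(h_t)-\ln M(\tilde h_t)\|\ge\big(\tfrac12\ln(1/\epsilon)-\ln2\big)\|\tilde\Pi\,\Pi(h_t)\| .$$
Hence $\EE\|\tilde\Pi\,\Pi(h_t)\|^2=O(n/\ln(1/\epsilon))$. Finally,
$$\EE\tr(\bar K_t\Pi(h_t))=\EE\tr(K(\tilde h_t)\Pi(h_t))\le n\sqrt\epsilon+\EE\big[\|K(\tilde h_t)\|\,\|\tilde\Pi\,\Pi(h_t)\|\big].$$
The Cauchy--Schwarz inequality and \eqref{E:apriori} finish the proof.

\section{Proof of Theorem \ref{T:achieve}}

We apply the combination of partial decoding and compression of \cite[Thm.~7]{CEG} to blocks of $k$ channel uses.

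Let $\iota(j)$ be the mutual information between a uniform sign and $j$ independent channel outputs of it. Relative to the uniform law, these outputs have density $1+\theta^2\sum_{a<b}y_ay_b+O(\theta^4)$. Therefore
$$\iota(j)=j\psi(\theta)-\tfrac14j(j-1)\theta^4+O(\theta^6).$$

Let $X^k$ be uniform. It is determined by $X_1$ and the independent pattern $U=(X_1X_j)_{j\le k}$. Encode one message in the sequence of patterns, and a second in the sequence of signs $X_1$, using independent random codebooks. Both receivers can decode the first message at any rate below $I(U;Y^k)=k\iota(1)-\iota(k)$ per block.

The relay then computes $\sum_jU_jZ_j$ in each block. Given $U$, this is a sufficient statistic of $Z^k$ for $X_1$. Its entropy is $b_k+o(1)$ as $\theta\to0$, so a link of rate $b_k/k+o(1)$ carries these sums with vanishing error probability. The destination can then decode the second message at any rate below $\iota(2k)$ per block. The total rate per channel use is
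$$\frac{k\iota(1)-\iota(k)+\iota(2k)}k=C_{XYZ}-\frac34(k-1)\theta^4+O(\theta^6).$$
Time sharing between consecutive values of $k$, and the continuity of $N$, give the result for every $R_0$.

\section{Proof of Theorem \ref{T:signs}}\label{S:signs}

For a real matrix $A$ with columns $a_1,\dots,a_n$, put $J(A)=J_\sigma(A):=I(\xi;A\xi+\sigma G)$. Let $A\setminus i$ be obtained by deleting column $i$. Let $A/i$ be obtained by also projecting the other columns onto $a_i^\perp$. Neither deleting columns nor projecting them increases $J$.

The following three lemmas are proved in the appendices.

\begin{lemma}\label{L:EPI}
Suppose that $e^{2J(A\setminus i)}\ge x>0$ and $e^{2J(A/i)}\ge y>0$. Then
$$e^{2J(A)+\zeta}\ge4\sqrt{xy},\qquad\text{and}\qquad e^{2J(A)+\zeta}\ge x+3.5y\quad\text{if }x\ge1.7y .$$
Here $\zeta$ depends only on $|a_i|/\sigma$, and it tends to $0$ as this ratio grows.
\end{lemma}

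\begin{lemma}\label{L:Erdos}
Fix $m$. If $|\alpha_1|,\dots,|\alpha_m|\ge1$ and $E\zeta^2\to0$, then $I(\xi^m;\sum_j\alpha_j\xi_j+\zeta)\ge b_m-o(1)$, uniformly in the $\alpha_j$.
\end{lemma}

\begin{lemma}\label{L:F}
For every $k\ge1$ and $\delta\in(0,1)$ there is a positive, continuously differentiable function $F$ on $[1,\infty)$ with the following properties.
\begin{enumerate}
\item The function $\phi(\tau)=\tau F(1/\tau)$, with $\phi(0)=0$, is continuous and strongly concave on $[0,1]$.
\item $F(D)\ge(1-\delta)D(\mu_k-\lambda_kD)$ for all $D$, and $F(j)\le b_j$ for all integers $j$.
\item Let $m\ge1$ be an integer, let $D>m$ and $D'=\max\{m,D-m\}$, and put
\begin{equation}\label{E:xy}
x=\exp\Big(-2m\,\frac{F(D)-F(D')}{D-D'}\Big),\qquad y=\exp\big(2F(2D-m)-4F(D)\big).
\end{equation}
Then either $m=1$ and $16xy\ge1$, or $x+3.5my'\ge1$ for some $0<y'\le\min\{y,x/1.7\}$.
\end{enumerate}
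\end{lemma}

Fix such $F$ and $\phi$. A \emph{configuration} is an $r\times n$ matrix of rank $r\ge0$ whose columns have length at most $1$. A \emph{basis} is a set $B$ of $r$ indices with $\det A_B\ne0$, where the empty determinant is $1$. For a distribution $\nu$ on bases, put $\nu_i=\nu(i\in B)$, and define
$$\cV(\nu)=E_\nu\ln\frac{(\det A_B)^2}{\nu(B)},\qquad\Phi_\epsilon(A)=\max_\nu\Big\{\sum_i\phi(\nu_i)+\epsilon\cV(\nu)\Big\}.$$
Hadamard's inequality gives $\cV(\nu)\le n\ln2$. Maximizing a concave function of the marginals of a random basis is a known device in counting bases \cite{AGV}. The term $\epsilon\cV$ penalizes bases that are nearly singular.

\begin{proposition}\label{P:potential}
$\displaystyle\Delta:=\limsup_{\epsilon\to0}\,\lim_{\sigma\to0}\,\sup_A\frac{\Phi_\epsilon(A)-J_\sigma(A)}n\le0$, where $A$ ranges over configurations of all sizes.
\end{proposition}

To deduce Theorem \ref{T:signs}, obtain $A$ by projecting the columns of $K^{1/2}$ onto the eigenvectors of $K$ with eigenvalue at least $\delta$. Then $J(A)\le J(K^{1/2})$. The matrix $K'=A^{\mathsf T}A$ satisfies $0\le K'_{ii}\le1$, $\tr K'\ge\tr K-\delta n$ and $\|K'\|\le\|K\|$.

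Take $\nu(B)\propto(\det A_B)^2$. By the Cauchy--Binet formula, $\cV(\nu)=\ln\det AA^{\mathsf T}\ge n\ln\delta$, and $\nu_i=|P\mathbf e_i|^2$, where $P$ projects onto the range of $K'$. Since $K'_{ii}=\langle K'\mathbf e_i,P\mathbf e_i\rangle$, we have $(K'_{ii})^2\le\nu_i|K'\mathbf e_i|^2$. Property 2) and $\phi\ge0$ then give
$$\frac{\phi(\nu_i)}{1-\delta}\ge\mu_k(K'_{ii})^2-\lambda_k|K'\mathbf e_i|^2\ge\mu_k(2K'_{ii}-1)-\lambda_k|K'\mathbf e_i|^2 .$$
Sum over $i$, and choose first $\epsilon$ and then $\sigma$ small in Proposition \ref{P:potential}. This proves Theorem \ref{T:signs} with $O(\delta)$ in place of $\delta$, which is equivalent.

The rest of this section proves the proposition.

\subsection{A Minimal Counterexample}
Suppose that $\Delta>0$. We work along a sequence $\epsilon\to0$ that attains the upper limit. Constants depend only on $\phi$ and $\Delta$, and $o(\cdot)$ refers to this sequence.

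Choose $\sigma\le e^{-1/\epsilon^2}$ so small that $\Phi_{\epsilon^2}-J\le(\Delta+o(1))n$ for all configurations. Write $\Phi=\Phi_\epsilon$. For a suitable $\Delta'=\Delta+o(1)$ there are configurations with
\begin{equation}\label{E:counter}
\Phi(A)-J(A)>\Delta'n .
\end{equation}
Let $A$ be one with $n+r$ minimal. It has no zero column, and
\begin{equation}\label{E:stable}
\Phi_{\epsilon^2}(A)\le\Phi(A)+o(n).
\end{equation}

Let $\nu^*$ attain $\Phi(A)$, and put $\tau_i=\nu_i^*$. The entropy term in $\cV$ forces $\nu^*$ to give positive mass to every basis. The first-order conditions therefore give
$$\nu^*(B)\propto(\det A_B)^2\prod_{i\in B}w_i,\qquad w_i=e^{\phi'(\tau_i)/\epsilon}.$$
Put $S=\sum_iw_ia_ia_i^{\mathsf T}$, $v_i=\sqrt{w_i}\,S^{-1/2}a_i$ and $P_{ij}=\langle v_i,v_j\rangle$. Then
$$\sum_iv_iv_i^{\mathsf T}=I,\qquad\tau_i=|v_i|^2=\sum_jP_{ij}^2 .$$

We use two standard facts about such determinantal measures \cite{Lyons}. Conditioning on $i\in B$ replaces the other $v_j$ by their projections onto $v_i^\perp$, which lowers their marginals. The event $B\cap\cC=\emptyset$ has probability $\det(I-R)$, where $R=\sum_{i\in\cC}v_iv_i^{\mathsf T}$. Conditioning on it replaces the other $v_j$ by $(I-R)^{-1/2}v_j$, which raises their marginals. The marginals always sum to $r$.

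Let $\cB(x,\tau)=\phi(\tau)+\phi'(\tau)(x-\tau)-\phi(x)\ge0$, and let $\KL$ denote relative entropy. For every $\nu$,
\begin{equation}\label{E:V}
\epsilon\cV(\nu)=\epsilon\ln\det S-\sum_i\nu_i\phi'(\tau_i)-\epsilon\KL(\nu\|\nu^*),
\end{equation}
and hence
\begin{equation}\label{E:identity}
\sum_i\phi(\nu_i)+\epsilon\cV(\nu)=\Phi(A)-\sum_i\cB(\nu_i,\tau_i)-\epsilon\KL(\nu\|\nu^*).
\end{equation}

\emph{The marginals are bounded below.} Suppose that the smallest marginal $\tau_i$ is at most $1/2$. Conditioning on $i\notin B$ raises the other marginals by a total of $\tau_i$. By \eqref{E:identity},
$$\Phi(A\setminus i)\ge\Phi(A)-\phi(\tau_i)+\tau_i\phi'(1)-\epsilon .$$
By minimality, this loss must exceed $\Delta'$. So all $\tau_i$ are at least some constant $\tau_0>0$, and $|\ln w_i|=O(1/\epsilon)$. We note that $\cB(x,\tau)/|x-\tau|$, set to $0$ on the diagonal, is continuous on $[0,1]\times[\tau_0,1]$. It increases as $x$ moves away from $\tau$.

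\emph{The singular values of $A$ exceed $\sqrt\sigma$.} Otherwise $|A^{\mathsf T}u|^2\le\sigma$ for a unit vector $u$. Project the columns onto $u^\perp$ to get $A'$, and define $S'$ with the same weights. Then $\det S\le(u^{\mathsf T}Su)\det S'\le\sigma e^{O(1/\epsilon)}\det S'$. The weighted determinantal measure of $A'$ has marginals $\tau_i'\le\tau_i$, with sum $r-1$. Applying \eqref{E:V} to $A'$ with these weights gives
$$\Phi(A')\ge\Phi(A)-\sum_i\cB(\tau_i',\tau_i)+\epsilon\ln\frac{\det S'}{\det S}\ge\Phi(A)-O(1)+\frac1\epsilon ,$$
contrary to minimality. It follows that
\begin{equation}\label{E:noise}
S\succeq\sigma e^{-O(1/\epsilon)}I,\qquad\min_i|a_i|/\sigma\to\infty .
\end{equation}

\emph{Correlated columns have nearly equal marginals.} Put $g_i=\phi'(\tau_i)$, and let $\nu^t(B)\propto\nu^*(B)\exp(t\sum_{i\in B}g_i)$ for a fixed $t\in(0,1)$. Its marginals are $\tau_i+O(t)$. The function $t\mapsto\ln\det\sum_ie^{tg_i}v_iv_i^{\mathsf T}$ has first derivative $\sum_ig_i\nu_i^t$ and third derivative $O(n)$. Its second derivative at $0$ is $\frac12\sum_{i,j}P_{ij}^2(g_i-g_j)^2$. Therefore
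$$\sum_i\phi(\nu_i^t)-\sum_i\phi(\tau_i)\ge\frac t2\sum_{i,j}P_{ij}^2(g_i-g_j)^2-nt\,\omega(t),$$
where $\omega(t)\to0$ as $t\to0$.

By \eqref{E:V}, $\cV(\nu^t)\ge\cV(\nu^*)-O(n/\epsilon)$. Since $\cV\le n\ln2$, it follows that $\epsilon^2\cV(\nu^t)\ge\epsilon\cV(\nu^*)-O(\epsilon n)$. By \eqref{E:stable}, the left side of the last display is then at most $o(n)$. As $t$ is arbitrary, $\sum P_{ij}^2(g_i-g_j)^2=o(n)$. Strong concavity and the Cauchy--Schwarz inequality give $\sum P_{ij}^2|\tau_i-\tau_j|=o(n)$. We can thus choose $\eta\to0$, with $\eta\ge\epsilon$, so that all but $o(n)$ indices $i$ satisfy
\begin{equation}\label{E:regular}
\sum_jP_{ij}^2|\tau_i-\tau_j|\le\eta^2 .
\end{equation}

\emph{Classes.} Join $i$ and $j$ if the squared sine of the angle between $v_i$ and $v_j$ is at most $\eta$. Call the connected components \emph{classes}. A connected set of bounded size lies within angle $O(\sqrt\eta)$ of a line. Since $\sum v_iv_i^{\mathsf T}=I$, its marginals sum to at most $1+o(1)$. Consequently every class has at most $2/\tau_0$ elements. If $i$ satisfies \eqref{E:regular}, all marginals in its class equal $\tau_i+o(1)$.

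Let $q_i$ be the sum of the marginals in the class of $i$. Pass to a subsequence along which the empirical distribution of the $q_i$ converges, and let $q\in[\tau_0,1]$ be the least point of the support of the limit. For a suitable $\eta'\to0$, only $o(n)$ indices have $q_i<q-\eta'$ or violate \eqref{E:regular}. Call these indices \emph{exceptional}. We reach a contradiction whether $q=1$ or $q<1$.

\subsection{The Case $q=1$}
All but $o(n)$ indices lie in classes without exceptional elements. If $\cC$ is such a class and $i,j\in\cC$, then
$$\tau_i=\frac1{|\cC|}+o(1),\qquad|P_{ij}|=\frac1{|\cC|}+o(1),\qquad\sum_{l\notin\cC}P_{il}^2=o(1),$$
uniformly over these classes. By property 2), $\Phi(A)\le\sum_{\cC}b_{|\cC|}+o(n)$.

Put $s_j=w_j^{-1/2}$. From the observation $\mathbf O=A\xi+\sigma G$ we can compute
\begin{equation}\label{E:stat}
\langle S^{-1/2}v_i,\mathbf O\rangle=\sum_jP_{ij}s_j\xi_j+\text{Gaussian noise}.
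\end{equation}
By \eqref{E:noise}, the noise has variance $o(\min_js_j^2)$. The $s_j$ may differ widely, so we decode in decreasing order of their size.

Let the integer $\Lambda$ tend to infinity so slowly that $e^{2\Lambda^2}\sum_{l\notin\cC}P_{il}^2\to0$ uniformly. Cut the real line into layers of length $\Lambda^2$. By averaging over shifts, we can place the cuts so that at most $n/\Lambda$ of the numbers $\ln s_j$ lie less than $\Lambda$ above a cut. Disregard the $o(n)$ classes that contain such an index $j$.

Let $\cC'$ be the part of a remaining class $\cC$ that lies in one layer, and take $i\in\cC'$. Given the signs in all higher layers, \eqref{E:stat} reveals $\sum_{j\in\cC'}P_{ij}s_j\xi_j$ up to an error of variance $o(\min_{j\in\cC'}s_j^2)$. Indeed, the lower members of $\cC$ have $s_j$ smaller by a factor of at least $e^{\Lambda}$, and the unrevealed indices outside $\cC$ have $s_j$ larger by a factor of at most $e^{\Lambda^2}$. The chain rule, the independence of the signs and Lemma \ref{L:Erdos} give
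$$J(A)\ge\sum_{\cC'}b_{|\cC'|}-o(n)\ge\sum_{\cC}b_{|\cC|}-o(n),$$
because $b_{i+j}\le b_i+b_j$. This contradicts \eqref{E:counter}.

\subsection{The Case $q<1$}
The sum of $P_{ij}^2$ over all $i$ and all exceptional $j$ is $o(n)$. On the other hand, every neighborhood of $q$ contains a positive fraction of the $q_i$. We can therefore choose a class $\cC$ whose members $i$ satisfy $q_i\to q$ and
\begin{equation}\label{E:clean}
\sum_{j\text{ exceptional}}P_{ij}^2=o(1).
\end{equation}
In particular, they are not exceptional. Along a subsequence, $|\cC|=m$ is constant and the marginals in $\cC$ tend to $\tau=1/D$, where $D=m/q>m$. We bound the effect on $\Phi$ of removing $\cC$ in two ways.

\emph{Deletion.} Let $\nu$ be $\nu^*$ conditioned on $B\cap\cC=\emptyset$. For $i\in\cC$ and $u=v_i/|v_i|$, we have $R=quu^{\mathsf T}+o(1)$ in the norm $\|\cdot\|_*$. Thus $\KL(\nu\|\nu^*)=O(1)$. The marginal of $j\notin\cC$ rises by $\frac q{1-q}\langle u,v_j\rangle^2$, up to errors whose absolute values sum to $o(1)$. The total rise is $q+o(1)$. By \eqref{E:regular} and \eqref{E:clean}, all but $o(1)$ of it goes to unexceptional $j$ with $\tau_j=\tau+o(1)$.

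For such $j$, the ratio $\nu_j/\tau_j$ is at most $1/(1-q)+o(1)$. This ratio is also constant on the class of $j$ up to $o(1)$. The vectors of that class remain nearly parallel after conditioning, so their new marginals sum to at most $1+o(1)$. Hence the ratio is also at most $1/q+o(1)$, and $\nu_j\le1/D'+o(1)$. Now \eqref{E:identity} gives
\begin{align}
\Phi(A)-\Phi(A\setminus\cC)&\le m\cB(0,\tau)+q\,\frac{\cB(1/D',\tau)}{1/D'-\tau}+o(1)\nonumber\\
&=m\,\frac{F(D)-F(D')}{D-D'}+o(1).\label{E:delete}
\end{align}

\emph{Contraction.} Fix any $i\in\cC$. Let $\nu^{(i)}$ and $\nu^{(ij)}$ be $\nu^*$ conditioned on $i\in B$ and on $i,j\in B$. For $j\notin\cC$ put $z_j=P_{ij}^2/\tau_i$, so that $z:=\sum_{j\notin\cC}z_j=1-q+o(1)$. Consider the mixture
$$\nu=\frac1{1+z}\Big(\nu^{(i)}+\sum_{j\notin\cC}z_j\nu^{(ij)}\Big).$$
An index $l\notin\cC$ has marginal $\tau_l-z_l$ under $\nu^{(i)}$, marginal $1$ under $\nu^{(il)}$, and marginal at most $\tau_l-z_l$ under the other components. Therefore
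$$\frac{\tau_l}{1+z}\le\nu_l\le\tau_l .$$

We check that the decrease falls on indices with $\tau_l$ near $\tau$. Let $u_j$ be the unit vector along the projection of $v_j$ onto $v_i^\perp$. Since $j\notin\cC$, this projection has squared length at least $\tau_0\eta$. So
$$\tau_l-\nu_l\le z_l+\sum_{j\notin\cC}z_j\langle u_j,v_l\rangle^2,\qquad\langle u_j,v_l\rangle^2=O\big((P_{jl}^2+P_{il}^2)/\eta\big).$$
Multiply by $|\tau_l-\tau_i|$ and sum over $l$. The unexceptional $j$ contribute $O(\eta)$, by \eqref{E:regular} for $i$ and $j$ and the triangle inequality. The exceptional $j$ contribute $o(1)$, by \eqref{E:clean} and $\sum_l\langle u_j,v_l\rangle^2=1$. Thus
$$\sum_{l\notin\cC}(\tau_l-\nu_l)|\tau_l-\tau|=o(1).$$

In each component of $\nu$, the other members of $\cC$ have total marginal $o(1)$. Condition each component to avoid them, which changes the marginals by $o(1)$ in total. The resulting mixture has relative entropy $O(\ln(1/\eta))=o(1/\epsilon)$ from $\nu^*$. Outside $\cC$, its marginals have fallen by a total of $1-q+o(1)$.

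Removing $i$ from its bases gives bases of $A_i$, the matrix $A/i$ with the rest of $\cC$ deleted. The absolute determinants do not decrease, because $|a_i|\le1$. With $\tau^+=\tau/(2-q)=1/(2D-m)$, \eqref{E:identity} gives
\begin{align}
\Phi(A)-\Phi(A_i)&\le\phi(1)+\cB(1,\tau)+(m-1)\cB(0,\tau)+(1-q)\frac{\cB(\tau^+,\tau)}{\tau-\tau^+}+o(1)\nonumber\\
&=2F(D)-F(2D-m)+o(1).\label{E:contract}
\end{align}

\emph{The contradiction.} Put $\Psi=\Phi(A)-\Delta'(n-m)$, and take $x,y$ from \eqref{E:xy}. By minimality, \eqref{E:delete} and \eqref{E:contract},
$$e^{2J(A\setminus\cC)}\ge xe^{2\Psi-o(1)},\qquad e^{2J(A_i)}\ge ye^{2\Psi-o(1)}\quad(i\in\cC).$$
Restore the $m$ columns of $\cC$ one at a time, applying Lemma \ref{L:EPI} with \eqref{E:noise}. When column $i$ is restored, the contracted matrix contains all columns of $A_i$, so the second bound applies to it. Property 3) then yields $J(A)\ge\Psi-o(1)$. As $m\Delta'\ge\Delta-o(1)$, this contradicts \eqref{E:counter}. Proposition \ref{P:potential} and Theorem \ref{T:signs} are proved.

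\section{Conclusion}\label{S:conclusion}

We have found the leading term of the gap between capacity and the cut-set bound for the very noisy binary symmetric primitive relay channel, at every fixed link rate. The result is asymptotic, and our proof gives no explicit rate for the $o(\theta^4)$ term. It therefore does not determine the capacity at a given $p<1/2$, where the earlier explicit bounds remain useful. It would be of interest to make Theorem \ref{T:signs} quantitative and to find its counterpart for larger output alphabets.

\appendices

\section{Proofs of Lemmas \ref{L:EPI} and \ref{L:Erdos}}

\subsection{Proof of Lemma \ref{L:EPI}}
Let $S$ be integer valued with finite entropy, and let $B$ be an independent fair bit in $\{0,1\}$. We first show that
\begin{equation}\label{E:oneD}
H(S+B)\ge(1-u)H(S)+c(u),
\end{equation}
where $c(1/2)=\ln2$, and $c(u)=\frac12(H(u)+u\ln3.5)$ for $0<u\le0.324$. By truncation we may assume that $S$ has finite support. The case $u=1/2$ follows from
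$$2H(S+B)=2\ln2+H(\lfloor S/2\rfloor)+H(\lceil S/2\rceil)\ge2\ln2+H(S).$$

For the other case, let $p_j=\Pr(S=j)$ and $d=H(S+B)-H(S)=I(B;S+B)$. Divide $[0,1]$ into consecutive intervals of lengths $(p_{j-1}+p_j)/2$. Let $M$ be the function that runs linearly from $p_{j-1}/2$ to $p_j/2$ on the $j$th interval. Direct integration gives
$$\int_0^1\psi(M')=d,\qquad\int_0^1\ln(2M)=-H(S+B)-\int_0^1\chi(M'),$$
where $\chi(x)=\sum_{j\ge1}x^{2j}/(2j(2j+1))$. The series of $(1/\ln2-1)\psi-\chi$ has a positive first coefficient, has negative later coefficients, and vanishes at $1$. It is therefore nonnegative on $[-1,1]$. Hence $\int\ln(2M)\ge-H(S)-d/\ln2$.

Put $a=1/u-1/\ln2>0$ and $Z_a=\int_{\mathbb R}\cosh^{-a}$. Let $s$ be the decreasing quantile function of the density $\cosh^{-a}/Z_a$, so that $|s'|=Z_a\cosh^as$. We use $\psi(x)\ge xs-\ln\cosh s$, integration by parts, and $x\ge1+\ln x$:
\begin{align*}
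ad&\ge\int aM|s'|-a\int\ln\cosh s\\
&\ge1+\ln\frac{aZ_a}2+\int\ln(2M).
\end{align*}
Watson's inequality $\Gamma(x+1)/\Gamma(x+\frac12)\ge\sqrt{x+1/4}$ for $x\ge0$ \cite{Watson} gives $aZ_a/2\ge\sqrt{\frac\pi2(a+\frac12)}$. Therefore
$$d+uH(S)\ge u+\frac u2\ln\Big(\frac\pi2\Big(\frac1u-0.943\Big)\Big).$$
Since $H(u)\le u\ln\frac1u+u-\frac{u^2}2-\frac{u^3}6$, the right side is at least $c(u)$ provided that
$$\ln\Big(\frac{\pi e}7(1-0.943u)\Big)+\frac u2+\frac{u^2}6\ge0 .$$
This expression decreases in $u$ and exceeds $0.013$ at $u=0.324$. This proves \eqref{E:oneD}.

Now write the noisy observation for $A\setminus i$ as $(T,\mathbf O)$, where $T$ is its coordinate along $a_i$. Put $T=2|a_i|S+U$, with $S$ an integer and $0\le U<2|a_i|$. Up to a constant shift, restoring column $i$ adds a fair bit to $S$. Let $\mathsf h$ denote differential entropy, and put $\zeta_0=\mathsf h(U|\mathbf O)-\mathsf h(\sigma G_1)$. Then
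\begin{align*}
J(A\setminus i)&=J(A/i)+\zeta_0+H(S|U,\mathbf O),\\
J(A)&=J(A/i)+\zeta_0+H(S+B|U,\mathbf O).
\end{align*}
Conditioning on the other signs shows that $\zeta_0\ge\mathsf h(\sigma G_1\bmod2|a_i|)-\mathsf h(\sigma G_1)=:-\zeta$. Here $\zeta\ge0$, and $\zeta\to0$ as $|a_i|/\sigma\to\infty$. By \eqref{E:oneD},
$$2J(A)+\zeta\ge(1-u)\ln x+u\ln y+2c(u).$$
The choice $u=1/2$ gives the first claim. It also gives the second when $1.7\le x/y\le7.32$, since then $4\sqrt{xy}\ge x+3.5y$. For larger $x/y$, take $u=3.5y/(x+3.5y)\le0.324$. The right side then equals $\ln(x+3.5y)$.

\subsection{Proof of Lemma \ref{L:Erdos}}
This is the antichain argument of Erd\H{o}s \cite{Erdos}. We may assume that all $\alpha_j$ are positive. The sign vectors whose sum lies at distance less than $1$ from the observation form an antichain, which contains $\xi^m$ with probability $1-o(1)$. Let $w(x)$ count the plus signs in $x$. The LYM inequality \cite{Lubell} states that the numbers $1/\binom m{w(x)}$ sum to at most $1$ over any antichain. By Gibbs' inequality, the conditional entropy of $\xi^m$ is at most
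$$E\ln\binom m{w(\xi^m)}+o(1)=m\ln2-b_m+o(1).$$

\section{Proof of Lemma \ref{L:F}}\label{A:F}

\subsection{Binomial Entropies}
Put $d_j=b_{j+1}-b_j$ and $\kappa_j=e^{2b_j}/j$. The first values are as follows.
\begin{center}\small
\begin{tabular}{c|cccccccc}
$j$&1&2&3&4&5&6&7&8\\\hline
$b_j$&0.693147&1.039721&1.255482&1.407532&1.523671&1.617363&1.695881&1.763503\\
$\lambda_j$&0.173287&0.101366&0.066611&0.047149&0.035174&0.027292&0.021831&\\
$\kappa_j$&4&4&4.1056&4.1736&4.2119&4.2332&4.2455&4.2527
\end{tabular}
\end{center}

If $S_j$ is a sum of $j$ signs, then $d_{j-1}=I(\xi_j;S_j)=E\psi(S_j/j)$. We have $0\le\psi(x)-x^2/2-x^4/12\le0.11x^6$, $ES_j^4=3j^2-2j$ and $ES_j^6\le15j^3$. Hence, for $j\ge2$,
\begin{equation}\label{E:d}
\frac1{2j}+\frac{3j-2}{12j^3}\le d_{j-1}\le\frac1{2j}+\frac1{2j^2},
\end{equation}
where the upper bound for $j\le6$ is read from the table. In particular, $d_j\le1/(2j)\le d_{j-1}$.

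Next,
\begin{equation}\label{E:kappa}
4\le\kappa_j\le4.27\quad\text{for all }j,\qquad\kappa_j\ge4.23\quad\text{for }j\ge6 .
\end{equation}
The table covers $j\le8$. For $j\ge9$, Gibbs' inequality with the weights $e^{-2(i-j/2)^2/j}$ and Poisson summation give
$$\kappa_j\le\frac{\pi e}2\Big(1+2\sum_{l\ge1}e^{-\pi^2jl^2/2}\Big)^2<4.27 .$$
In the other direction, \eqref{E:d} gives $\ln(\kappa_{j-1}/\kappa_j)\le2/(3j^2(j-1))$. These bounds sum to at most $1/192$ over $j\ge9$, which proves \eqref{E:kappa}.

Finally, $\lambda_j=(b_j-jd_j)/(j(j+1))\ge(b_j-\frac12)/(j(j+1))>0$. By \eqref{E:d},
$$(j-1)\lambda_{j-1}-j\lambda_j=\lambda_j-(d_{j-1}-d_j)\ge\frac{b_j-\frac32-\frac1{2j}}{j(j+1)},$$
which is positive for $j\ge6$. Together with the table, this shows that
\begin{equation}\label{E:lambda}
j\lambda_j\ \text{decreases for }j\ge2,\qquad2\lambda_1\ge3\lambda_2 .
\end{equation}
In particular, the $\lambda_j$ decrease.

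\subsection{Construction of $F$}
Let $Q_j(D)=D(\mu_j-\lambda_jD)$. At $D=j+x$ with $0\le x\le1$, the parabola $Q_j$ exceeds the chord from $(j,b_j)$ to $(j+1,b_{j+1})$ by $\lambda_jx(1-x)$. Choose constants according to the given $k$:
\begin{center}
\begin{tabular}{c|ccccc}
$k$&1&2&3&4&$\ge5$\\\hline
$\kappa_-$&3.76&3.85&3.91&3.96&4\\
$\kappa_+$&4.12&4.19&4.25&4.28&4.32
\end{tabular}
\end{center}
In every case,
\begin{equation}\label{E:constants}
\kappa_-/\kappa_+\ge0.91,\qquad3.5/\kappa_+\ge0.81,\qquad3.5\kappa_-/\kappa_+^2\ge0.75 .
\end{equation}

Let $F_0$ be the least concave function on $[1,\infty)$ that lies above $Q_k$, above $\frac12\ln(\kappa_-D)$ and above the point $(1,\ln2)$. We claim that
\begin{gather}
F_0(j)\le b_j\ \text{ for all }j,\qquad F_0(1)=\ln2,\qquad F_0\le Q_1\ \text{ on }[1,2],\label{E:F1}\\
\kappa_-D\le e^{2F_0(D)}\le\kappa_+D .\label{E:F2}
\end{gather}

First, $Q_k$ lies below the chord on $[j,j+1]$ whenever $j\ge2$ and $j\ne k$. If $j>k$, then $Q_k\le Q_{j-1}$ there, and \eqref{E:lambda} gives
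$$Q_j-Q_{j-1}=D(\lambda_{j-1}-\lambda_j)x\ge\lambda_jx .$$
If $j<k$, then $Q_k\le Q_{j+1}$ there, and
$$Q_j-Q_{j+1}=D(\lambda_j-\lambda_{j+1})(1-x)\ge\lambda_jx(1-x).$$
On $[1,2]$ and for $k\ge2$, we have $Q_k\le Q_2\le\frac12\ln4D$, because $\frac12\ln4D-Q_2$ decreases to $0$ on this interval.

The function $\beta(D)=2DQ_k'(D)$ is concave. Also $\beta(k)=2k(d_k+\lambda_k)\ge1$, by the table for $k=1$ and by the lower bounds on $d_k$ and $\lambda_k$ for $k\ge2$. Thus $Q_k-\frac12\ln D$ is unimodal on $[k,k+1]$, and \eqref{E:kappa} gives $Q_k\ge\frac12\ln4D$ there.

The tangent to $Q_k$ at $j\in\{k,k+1\}$ lies above $\frac12\ln(\kappa D)$ for $\kappa=\kappa_j\beta(j)e^{1-\beta(j)}$. For $k=1,\dots,7$, the smaller of these two values of $\kappa$ is at least
$$3.76,\quad3.85,\quad3.91,\quad3.96,\quad4.00,\quad4.03,\quad4.07 .$$
For $k\ge8$, \eqref{E:d}--\eqref{E:lambda} give $1\le\beta(k)\le1+14\lambda_7\le1.31$ and
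$$1.31\ge\beta(k+1)=2(k+2)d_k-\frac{2b_k}k\ge1-\frac{\ln(4.27k)-4/3}k\ge0.72 .$$
Hence $\kappa\ge4.23\cdot0.95>4$. For $k\ge2$, the tangent at $k$ takes the value $(k^2+1)\lambda_k+d_k$ at $D=1$. This exceeds $\ln2$, by the table for $k=2,3$ and by $k^2\lambda_k\ge\frac45(b_4-\frac12)$ for $k\ge4$.

Let $\tilde Q$ be $Q_k$ on $[k,k+1]$, continued by these two tangents. We have shown that $\tilde Q$ lies above all three objects that define $F_0$.

Define $\ell(D)=\frac12\ln4D$ on $[1,2]$, and $\ell(D)=\min_{j\ge2}\{b_j+(D-j)/(2j)\}$ on $[2,\infty)$. By \eqref{E:d} and \eqref{E:kappa}, $\ell$ is concave, $\ell(j)=b_j$ and $\ell\ge\frac12\ln4D$. Being above the chords, $\ell$ is above $Q_k$ outside $(k,k+1)$. So the function that equals $\tilde Q$ on $[k,k+1]$ and $\min\{\tilde Q,\ell\}$ elsewhere is concave and lies above $F_0$. This proves \eqref{E:F1}.

For \eqref{E:F2} it suffices to check that $e^{2Q_k(D)}/D\le\kappa_+$. For $k\le4$, the maximum is attained at the larger root of $\beta(D)=1$. To three decimals it equals $4.118$, $4.185$, $4.240$ and $4.268$. For $k\ge5$, the comparison with the chords bounds the ratio by $4.27$ outside $[k,k+1]$, and by $\max\{\kappa_k,\kappa_{k+1}\}e^{\lambda_k/2}\le4.32$ inside.

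At each $D>1$, the function $F_0$ is either locally linear or touches a smooth function from above. By \eqref{E:F1} its slope at $1$ is finite. Hence it is continuously differentiable. Put
$$F=(1-\delta)F_0+\tfrac\delta2\ln4D .$$
Then $F$ is concave and increasing, it satisfies \eqref{E:F1} and \eqref{E:F2}, and it has properties 1) and 2).

\subsection{Verification of Property 3)}
Put $q=m/D$ and $f(s)=e^{2F(sD)-2F(D)}$. Then $f$ is log-concave, $f(1)=1$ and $f(s)\ge(\kappa_-/\kappa_+)s$. Also $3.5my\ge3.5qf(2-q)/\kappa_+$. We use \eqref{E:constants} throughout.

\emph{Case $q\le1/2$.} Define $y'\le y$ by $3.5my'=0.75q(2-q)$. We have $x=f(1-q)\ge0.91(1-q)\ge1.7y'$. For $1/3\le q\le1/2$, the concave function $0.91(1-q)+0.75q(2-q)$ exceeds $1$ at both endpoints. For $q\le1/3$,
$$x\ge f(2/3)^{3q}\ge e^{-1.5q}\ge1-0.75q(2-q).$$

\emph{Case $q>1/2$ and $m\ge2$.} By concavity,
$$x\ge f(1/2)^{2q}\ge e^{-1.58q},\qquad f(2-q)\ge f(3/2)^{2(1-q)}\ge e^{0.62(1-q)} .$$
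Define $y'\le y$ by $3.5my'=0.81qe^{0.62(1-q)}$. Then $1.7y'<0.2<x$. The function $e^{-1.58q}+0.81qe^{0.62(1-q)}$ exceeds $1.005$ at $q=1/2$ and at $q=1$. It is concave between these points, since its second derivative times $e^{0.62q}$ is convex and is negative at both of them. Hence $x+3.5my'\ge1$.

\emph{Case $q>1/2$ and $m=1$.} Here $1<D<2$ and $D'=1$. Let $s=(F(D)-\ln2)/(D-1)$. Since $F\le Q_1$, we have $s\le(1-D/4)\ln2$, and so $2sD\le\ln4$. Now $x=e^{-2s}$ and $y\ge e^{-2F(D)}=\frac14e^{-2s(D-1)}$. Therefore $16xy\ge4e^{-2sD}\ge1$.

\end{document}
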